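\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[]{\bf #1.\ }}{\hfill$\square$\end{trivlist}}
\newenvironment{defin}{\begin{trivlist}\item[]{\bf Definition.\ }}{\end{trivlist}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corol}[theo]{Corollary}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\def\un{\mathbf{1}}
\def\ii{\mathrm{i}}
\def\n{\mathbf{n}}
\def\nc{\check{\mathbf{n}}}
\def\brho{\bar\rho}
\def\vp{\varpi}

\begin{document}
\title{Products of random stochastic matrices and sticky flows: the general limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}{\small Products of independent random stochastic matrices on the discrete torus are studied. The rows are i.i.d.\ up to translation, and nothing is assumed on their law or their range. A necessary and sufficient condition is given for convergence to a non-deterministic flow of kernels on the circle, and all the limits are classified by a formula of L\'evy--Khintchine type. The one-point motion of a limit may be any L\'evy process whose symmetrization hits points. It follows that every sticky flow of Le Jan and Raimond, the stable ones included, is a limit of products of Dirichlet matrices. It also follows that the invariance principle of Howitt and Warren extends from nearest neighbour steps to steps of finite variance. The proof compares the resolvents of the $n$-point motions with those of coalescing walks.}
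\end{quote}

\noindent{\bf Keywords:} stochastic flow of kernels, sticky flows, Dirichlet laws, space-time random environment, coalescing random walks, L\'evy processes, convergence of resolvents.
\medskip

\noindent{\bf MSC classifications:} 60F17, 60K37, 60J35, 60G51, 60G09

\section{Introduction}
In \cite{LL}, Le Jan and Lemaire attach a flow of Dirichlet matrices to any finite Markov chain. For the simple random walk on the discrete torus, they prove that this flow converges, in the sense of finite dimensional distributions, to the Brownian member of the family of sticky flows of Le Jan and Raimond \cite{LR2,LR3}. Howitt and Warren \cite{HW} replaced the Beta weights of \cite{LL} by general nearest neighbour weights on $\Z$. Their limits are indexed by a drift and a finite measure $\nu$ on $[0,1]$. Schertzer, Sun and Swart \cite{SSS} constructed these limits in a marked Brownian web, and left open the extension of their methods to the stable sticky flows of \cite{LR3}.

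In all these limit theorems, the points jump to their nearest neighbours and the limit is Brownian. For longer jumps, the results that we know concern related objects. Sun, Swart and Yu \cite{SSY} prove that branching-coalescing walks with $3+\eps$ moments converge to the Brownian net; sticky pairs of webs also appear in their work. Ayala, Carinci and Redig \cite{ACR} obtain a sticky Brownian motion from two inclusion particles. Coalescing stable processes are studied in \cite{EMS,MRV}.

In this article, the limit problem on the circle is solved for all matrices whose rows are i.i.d.\ up to translation (theorem \ref{main}). The products converge to a non-deterministic flow if and only if three objects converge: the exponent of the one-point motion, the Green function at the origin of its symmetrization (to the Green function of the limit), and an explicit family of measures built from a single row and from coalescing walks. The limits are in one-to-one correspondence with the triples made of a L\'evy exponent, a consistent family of jump measures and a finite measure $\nu$ on $[0,1]$. The measure-valued processes converge in the Skorokhod space.

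Two applications are given. The first one determines exactly which flows of Dirichlet matrices converge to a given sticky flow of Le Jan and Raimond, and extends these flows to non-symmetric L\'evy processes. It contains the convergence theorem of \cite{LL}. The second one is an invariance principle for steps of finite variance, with a formula for $\nu$. We work on the circle and with the laws of the flows; no graphical construction in the manner of \cite{SSS} is attempted.

The discrete flows and their limit points are introduced in section \ref{sdisc}. Section \ref{ssplit} describes how coalescing points can separate, which provides the parameters of the limits. The convergence theorem is stated and proved in section \ref{sconv}.

\section{Matrices with independent rows}\label{sdisc}
The circle $S^1=\R/\Z$ is identified with $(-\frac12,\frac12]$, and $T_N=\frac1N\Z/\Z$. For $x\in(S^1)^n$, $s\in S^1$ and $k\in\Z^n$, set
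$$|x|=\max_i|x_i|,\qquad x+s=(x_1+s,\ldots,x_n+s),\qquad e_k(x)=e^{2\ii\pi k\cdot x}.$$
A function $f$ has {\em frequency} $j$ if $f(x+s)=e_j(s)f(x)$ for all $x$ and $s$. Let $D=\{x_1=\cdots=x_n\}$ be the diagonal and let $\cC_n$ be the space of continuous functions on $(S^1)^n$ that vanish on $D$. We write $\|f\|$ for the uniform norm and $|\mu|$ for the mass of a measure. Constants $C$ do not depend on $N$, and superscripts $(n)$ are often dropped. The index $N$ may run through any infinite set of integers, so that all statements apply to subsequences.

\subsection{The flows and their $n$-point motions}
\begin{defin}
Let $r_N>0$ and $b_N\in S^1$, and let $\omega_N$ be a random probability measure on the coset $b_N+T_N$. Given independent copies $(\omega^j)_{j\in\Z/N\Z}$ of $\omega_N$, set $M(x,\cdot)=\delta_x*\omega^{\lfloor Nx\rfloor}$. Let $(M_i)_{i\in\Z}$ be independent copies of $M$ and let $Z$ be an independent Poisson process of intensity $r_N$. The family $K_N$ of kernels
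$$K_{N,s,t}=M_{Z(s)+1}\cdots M_{Z(t)},\qquad s\le t,$$
is called the {\em flow with row $\omega_N$ and rate $r_N$}. We always assume that $r_N\to\infty$.
\end{defin}
From one coset of $T_N$ to the next, $M$ is a stochastic matrix with independent rows. Set $p_N=E(\omega_N)$. Two examples will be used.
\begin{itemize}
\item[-] If $\omega_N=\delta_\xi$, where $\xi$ has law $p_N$, then $K_N$ is the {\em coalescing flow} of parameters $(p_N,r_N)$.
\item[-] If $(\omega_N(y))_y$ has the Dirichlet law of parameters $(\frac{a_N}{N}p_N(y))_y$, with $a_N>0$, then $K_N$ is the {\em Dirichlet flow} of parameters $(a_N,p_N,r_N)$. The Beta flow of \cite{LL} is the case $a_N=a$, $p_N=\frac12(\delta_{1/2N}+\delta_{-1/2N})$, $r_N=4N^2$.
\end{itemize}
The $n$-point motion lives on $T_N^{(n)}=\{x\in(S^1)^n,\ x_i-x_1\in T_N\mbox{ for all }i\}$. Its jump kernel is $P_N^{(n)}=E(M^{\otimes n})$, its generator is $A_N^{(n)}=r_N(P_N^{(n)}-1)$ and its semigroup is $P^{(n)}_{N,t}=E(K_{N,0,t}^{\otimes n})$. Its resolvent is denoted by $V^{(n)}_{N,\alpha}$. At each step, groups of points located at different sites move independently.

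Every consistent and exchangeable family of Feller semigroups $P_t^{(n)}$ on the spaces $(S^1)^n$ is of the form $E(K_{0,t}^{\otimes n})$, for a stochastic flow of kernels $K$ which is unique in law \cite[theorem 2.1]{LR1}. A {\em flow on $S^1$} will mean such a flow, considered in law. Its resolvents are denoted by $V_\alpha^{(n)}$. It is {\em deterministic} if $P_t^{(2)}=P_t^{(1)}\otimes P_t^{(1)}$ for all $t$.
\begin{defin}
The flows $K_N$ {\em converge} to $K$ if, for all $n$, $t$ and continuous $f$, the supremum of $|P^{(n)}_{N,t}f-P^{(n)}_tf|$ over $T_N^{(n)}$ tends to $0$.
\end{defin}
The resolvents then converge uniformly in the same sense.

\subsection{The meeting time of two points}
Set $\hat p_N(k)=\int e_k\,dp_N$ and
\begin{gather*}
\psi_N(k)=r_N(1-\hat p_N(k)),\qquad \chi_N(k)=r_N(1-|\hat p_N(k)|^2),\\
G_N(\alpha)=\sum_{-N/2<k\le N/2}\frac1{\alpha+\chi_N(k)}.
\end{gather*}
Until their meeting time $\tau$, the difference of two points is a symmetric walk on $T_N$ with exponent $\chi_N$. The resolvent of this walk has the density $\sum_ke_k/(\alpha+\chi_N(k))$ with respect to the uniform probability. Hence, if the initial difference is $z$,
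\begin{equation}\label{rho}
\rho_{N,\alpha}(z):=1-E(e^{-\alpha\tau})=\frac1{G_N(\alpha)}\sum_{-N/2<k\le N/2}\frac{1-\cos2\pi kz}{\alpha+\chi_N(k)}.
\end{equation}
Write $G_N=G_N(1)$, $\rho_N=\rho_{N,1}$ and $\brho_N(x)=\sum_{i<j}\rho_N(x_i-x_j)$. By the strong Markov property,
\begin{equation}\label{super}
1-\rho_N(y+z)\ge(1-\rho_N(y))(1-\rho_N(z)),
\end{equation}
so that $\rho_N$ is subadditive. Formula (\ref{rho}) shows that, for $\alpha\ge1$,
\begin{equation}\label{epsN}
\alpha^{-1}\rho_{N,\alpha}\le\eps_N(\alpha)\rho_N,\quad\mbox{where }\ \eps_N(\alpha)=\frac{G_N}{\alpha G_N(\alpha)}\le1.
\end{equation}

The exponent of a L\'evy process on $S^1$ has the form
$$\psi(k)=2\pi^2\sigma^2k^2-2\ii\pi bk+\int(1-e_k(y)+\ii k\sin2\pi y)\,\Pi(dy),$$
where $\Pi$ is a measure on $S^1\setminus\{0\}$ that integrates $y^2$. Set $\chi=2\,\mathrm{Re}\,\psi$ and $G(\alpha)=\sum_{k\in\Z}(\alpha+\chi(k))^{-1}$. We say that $\psi$ is {\em admissible} if $G:=G(1)$ is finite. In this case $\rho_\alpha$, $\rho$, $\brho$ and $\eps(\alpha)$ are defined by the same formulas as above, with sums over $\Z$. The function $\rho_\alpha$ is continuous and vanishes only at $0$. Moreover $\eps(\alpha)\to0$ as $\alpha\to\infty$, because $\alpha G(\alpha)\to\infty$.

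Our basic condition, which will turn out to be necessary, is
\begin{equation}
\psi_N(k)\to\psi(k)\mbox{ for every }k\in\Z,\quad\mbox{and}\quad G_N\to G<\infty.\tag{$H_\psi$}
\end{equation}
It involves only $p_N$ and $r_N$. Its first part implies that $\chi_N=2\,\mathrm{Re}\,\psi_N-|\psi_N|^2/r_N$ tends to $\chi$. By Scheff\'e's lemma, $(H_\psi)$ implies that $\eps_N(\alpha)\to\eps(\alpha)$ and that $\rho_{N,\alpha}\to\rho_\alpha$ uniformly.

\begin{lem}\label{reg}
\begin{itemize}
\item[(a)] Assume that $\psi_N(1)$ is bounded. Let $Q_N$ be a Markov kernel on $T_N^{(n)}$ under which each coordinate makes a step of law $p_N$. Then $r_N\|Q_Nf-f\|\le C\|f\|_{C^2}$.
\item[(b)] If $f$ is bounded and $(x,y)\in T_N^{(2n)}$, then
$$|V_{N,\alpha}f(x)-V_{N,\alpha}f(y)|\le\frac{2\|f\|}{\alpha}\sum_i\rho_{N,\alpha}(x_i-y_i).$$
\end{itemize}
\end{lem}
\begin{proof}
For $(a)$, integrate the Taylor estimate
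$$\Big|f(x+y)-f(x)-\sum_i\partial_if(x)\frac{\sin2\pi y_i}{2\pi}\Big|\le C\|f\|_{C^2}\sum_i(1-\cos2\pi y_i).$$
Assertion $(b)$ rests on the coupling used in \cite{LR2,LL}. One may assume that $x$ and $y$ differ in one coordinate, say the first. The $(n+1)$-point motion started from $(y_1,x)$ contains two $n$-point motions $X$ and $Y$, started from $x$ and $y$. They are equal at the meeting time $\tau$ of the first two points. By consistency and the strong Markov property, the difference to be bounded is $E\int_0^\tau e^{-\alpha t}(f(X_t)-f(Y_t))dt$.
\end{proof}
Let $Q_{N,t}=e^{tr_N(Q_N-1)}$. By $(a)$, $\|Q_N^jf-Q_N^{l}f\|\le C\|f\|_{C^2}|j-l|/r_N$. By density, for every continuous $f$,
\begin{equation}\label{clock}
\lim_{t\to0}\sup_N\|Q_{N,t}f-f\|=0\quad\mbox{and}\quad\lim_{N\to\infty}\|Q_{N,t}f-Q_N^{\lfloor r_Nt\rfloor}f\|=0.
\end{equation}

\subsection{Limit points}
\begin{prop}\label{compact}
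\begin{itemize}
\item[(a)] Every sequence of flows satisfying $(H_\psi)$ has a convergent subsequence.
\item[(b)] Let $K$ and $K'$ be limits of two such sequences, with the same $(n-1)$-point motion. Then $P_t^{(n)}f(x)-P_t'^{(n)}f(x)=o(t)$ as $t\to0$, for every continuous $f$ and every $x\notin D$.
\item[(c)] Under $(H_\psi)$, the coalescing flows converge to a limit that depends only on $\psi$.
\end{itemize}
\end{prop}
\begin{proof}
$(a)$ Fix $k\in\Z^n$. By lemma \ref{reg}$(a)$, the function $P_{N,t}e_k$ is Lipschitz in $t$, uniformly in $N$, and lies within $C/\alpha$ of $\alpha V_{N,\alpha}P_{N,t}e_k$. The latter function has frequency $\sum k_i$, and lemma \ref{reg}$(b)$ applies to it. Hence the functions $(t,x)\mapsto P_{N,t}e_k(x)$ are asymptotically equicontinuous. By the Arzel\`a--Ascoli argument, along a subsequence, they converge locally uniformly to continuous limits, for all $n$ and $k$. Since the $P_{N,t}$ are contractions, this extends from the characters to all continuous functions. Positivity, the semigroup property, strong continuity, consistency and exchangeability pass to the limit.

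$(b)$ Let $I=\{i,\ x_i=x_1\}$. Let $Q_N=P_N^{(|I|)}\otimes P_N^{(n-|I|)}$ be the kernel that moves the coordinates in $I$ and in $I^c$ independently. It agrees with $P_N^{(n)}$ outside the closed set $F$ where $y_i=y_j$ for some $i\in I$ and $j\notin I$. Take $x_N\in T_N^{(n)}$ tending to $x$. Apply Dynkin's formula to a smooth nonnegative function that equals $0$ near $x$ and $1$ on $F$. It shows that, from $x_N$, the set $F$ is reached before time $t$ with probability at most $C_xt$. Therefore
$$|P_{N,t}f(x_N)-Q_{N,t}f(x_N)|\le C_x\,t\,\sup_{s\le t}\|P_{N,s}f-Q_{N,s}f\|.$$
By (\ref{clock}), this is $o(t)$ uniformly in $N$. The powers of $Q_N$ factorize, so (\ref{clock}) also shows that $Q_{N,t}f$ tends to $(P_t^{(|I|)}\otimes P_t^{(n-|I|)})f$. This function is the same for $K$ and $K'$.

$(c)$ Two limits of coalescing flows have the same one-point motion. Assume that they have the same $(n-1)$-point motion, and let $w=V_1^{(n)}f-V_1'^{(n)}f$ with $f$ real and continuous. Then $w=0$ on $D$. By $(b)$, $P_tw(x)-w(x)=tw(x)+o(t)$ for $x\notin D$. Thus $w$ has neither a positive maximum nor a negative minimum. Hence $w=0$, and induction on $n$ ends the proof.
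\end{proof}

\section{The splitting of coalescing points}\label{ssplit}
Condition $(H_\psi)$ is assumed in this section. The generator and the resolvent of the $n$-point motion of the coalescing flow are denoted by $A_N^\circ$ and $U_{N,\alpha}$. The limit of $U_{N,\alpha}$ is denoted by $U_\alpha$, and $U_N=U_{N,1}$, $U=U_1$. The value $N=\infty$ refers to the limiting objects, with $T_\infty^{(n)}=(S^1)^n$. We shall often use the resolvent equation
\begin{equation}\label{res}
U_N=U_{N,\alpha}+(\alpha-1)U_{N,\alpha}U_N=U_{N,\alpha}+(\alpha-1)U_NU_{N,\alpha}.
\end{equation}

\subsection{Coalescing walks near the diagonal}
Let $E_3$ be the set of points that have at least three distinct coordinates.
\begin{lem}\label{coal}
Let $x\in T_N^{(n)}$, $\alpha\ge1$ and $0<\delta<\frac14$.
\begin{itemize}
\item[(a)] $U_{N,\alpha}(x,D^c)\le\eps_N(\alpha)\brho_N(x)$ and $(\alpha-1)U_{N,\alpha}\brho_N\le\brho_N$.
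\item[(b)] If $|x|<\delta/2$, then $\alpha U_{N,\alpha}(x,D^c\cap\{|y|>\delta\})\le C_\delta\,\eps_N(\alpha)\brho_N(x)$.
\item[(c)] If $1\le\beta\le r_N/2$, then $U_N(x,E_3)\le3\eps_N(\beta)\brho_N(x)+C_\beta\,\brho_N(x)^{3/2}$.
\item[(d)] $U_N(x,\{0<|y_i-y_j|\le\delta\})\le4\delta G_N\,\brho_N(x)$ for all $i,j$.
\end{itemize}
Assertions $(a)$ and $(b)$ also hold for $N=\infty$.
\end{lem}
\begin{proof}
$(a)$ If $g=\sum_{i<j}\un_{\{y_i\ne y_j\}}$, then $U_{N,\alpha}g(x)=\alpha^{-1}\sum_{i<j}\rho_{N,\alpha}(x_i-x_j)$. The two bounds follow from (\ref{epsN}) and (\ref{res}).

$(b)$ Let $\tau$ be the hitting time of the absorbing set $D$, and let $\zeta$ be an independent exponential time of parameter $\alpha$. Take a smooth $h\ge0$, equal to $0$ on $\{|y|\le\delta/2\}$ and to $1$ on $\{|y|\ge\delta\}$. The left side is at most $E(h(X_{\tau\wedge\zeta}))$. By lemma \ref{reg}$(a)$, this is at most $C_\delta E(\tau\wedge\zeta)=C_\delta U_{N,\alpha}(x,D^c)$.

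The sets in $(a)$ and $(b)$ are open, so these bounds pass to the limit.

$(c)$ Let $q(l)$ be the expectation of $g$ after $l$ steps; it is nonincreasing. Three coalescing walks behave as independent walks $W_1,W_2,W_3$ until two of them meet. Let $F_{ij}$ be the event that $W_i$ and $W_j$ have not met after $l$ steps. It depends only on $(W_i,W_j)$, so two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{finner}
P(F_{12}\cap F_{13}\cap F_{23})\le\big(P(F_{12})P(F_{13})P(F_{23})\big)^{1/2}.
\end{equation}
This is a case of Finner's inequality \cite{Finner}. The probability of being in $E_3$ after $l$ steps is thus bounded both by $q(l)$ and by $n^3q(l)^{3/2}$. With $j=\lfloor r_N/\beta\rfloor$,
$$\frac1{r_N}\sum_{l<j}q(l)\le3\sum_{l\ge0}\frac{r_N^l\,q(l)}{(\beta+r_N)^{l+1}}=3U_{N,\beta}g(x)\le3\eps_N(\beta)\brho_N(x).$$
In particular $q(j)\le6\beta\brho_N(x)$. In $U_N$, the numbers of steps have weights at most $1/r_N$, whose sum is $1$. It remains to use the first bound for $l<j$ and the second one for $l\ge j$.

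$(d)$ Let $z=x_i-x_j$ and $h=1-\rho_N$. The resolvent density at $y$ of the difference walk, started from $z$ and killed at $0$, is $G_N(h(y-z)-h(z)h(y))$. By (\ref{super}), it is at most $G_N(1-h(z)^2)\le2G_N\rho_N(z)$.
\end{proof}

\subsection{The entrance measure of two points}
We have $\chi(k)/k^2\to4\pi^2\sigma^2$ as $|k|\to\infty$, and $\sum_{k\ne0}\frac{1-\cos2\pi kz}{4\pi^2k^2}=\frac12|z|(1-|z|)$. This gives the first of the two relations
\begin{equation}\label{slope}
\lim_{z\to0}\frac{|z|}{G\rho(z)}=2\sigma^2,\qquad\limsup_{N\to\infty,\ z\to0}\frac{|z|}{G\rho_N(z)}\le2\sigma^2.
\end{equation}
For the second one, subadditivity gives $|z|/\rho_N(z)\le m|z|/\rho_N(mz)$. Take $m=\lfloor\delta/|z|\rfloor$, pass to the limit, and let $\delta$ tend to $0$.

\begin{prop}\label{entrance}
There is a measure $\n$ on $(S^1)^2\setminus D$, of mass $1/G$, such that
$$\n(f)=\lim_{y\to0,\ y_1>y_2}\frac{Uf(y)}{G\rho(y_1-y_2)}\quad\mbox{for every }f\in\cC_2.$$
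Let $\nc$ be its image under the exchange of the coordinates. If $\sigma=0$, then $\nc=\n$. If $\sigma>0$, then $\n$ and $\nc$ are linearly independent. As $N\to\infty$ and $y\to0$ in $T_N^{(2)}$, with $z=y_1-y_2$,
\begin{equation}\label{expand}
U_Nf(y)=\frac{G\rho_N(z)}2(\n+\nc)(f)+\frac z{4\sigma^2}(\n-\nc)(f)+o(\rho_N(z)),
\end{equation}
where the second term is omitted if $\sigma=0$.
\end{prop}
\begin{proof}
Let $\|f\|\le1$ and $\eta>0$. In this proof, ``$N$ large'' includes $N=\infty$. Set $F_N(y)=U_Nf(y_1-y_2,0)$. By rotation invariance and lemma \ref{coal}$(a)$,
$$|U_Nf(y)-F_N(y)|\le\|f(\cdot+y_2)-f\|\,\brho_N(y).$$
Hence (\ref{res}) and lemma \ref{coal}$(a),(b)$ give, for $|y|<\delta/2$,
\begin{multline*}
|U_Nf(y)-(\alpha-1)U_{N,\alpha}F_N(y)|\\
\le\Big(\sup_{|s|\le\delta}\|f(\cdot+s)-f\|+(1+2C_\delta)\eps_N(\alpha)\Big)\rho_N(z).
\end{multline*}
Choose $\delta$, then $\alpha$, so that this is at most $\eta\rho_N(z)$ for $N$ large.

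By (\ref{res}), $(\alpha-1)U_{N,\alpha}F_N=U_Ng_N$ with $g_N=(\alpha-1)(F_N-(\alpha-1)U_{N,\alpha}F_N)$. The functions $g_N$ depend only on $z$, vanish at $z=0$ and converge uniformly to the continuous function $g_\infty$. So there is a trigonometric polynomial $g(z)$ with $g(0)=0$ and $\|g_N-g\|\le\eta$ for $N$ large. Then $|U_Ng_N-U_Ng|\le\eta\brho_N$. Let $R_N$ be the Fourier multiplier $1/(1+\chi_N)$. The strong Markov property at the meeting time gives
\begin{equation}\label{killed}
U_Ng(y)=R_Ng(z)-R_Ng(0)+\rho_N(z)R_Ng(0),
\end{equation}
and this identity passes to $N=\infty$. Now $R_Ng\to R_\infty g$ in $C^2$, and $z=O(\rho_N(z))$ by (\ref{slope}). With $s_\eta=R_\infty g(0)$ and $d_\eta=(R_\infty g)'(0)$, we obtain
\begin{equation}\label{approx}
|U_Nf(y)-s_\eta\rho_N(z)-d_\eta z|\le3\eta\rho_N(z)\quad\mbox{for $N$ large and $y$ small.}
\end{equation}

Take $N=\infty$ and let $y\to0$ with $\pm z>0$. By (\ref{slope}), all the limit points of $Uf(y)/\rho(z)$ lie within $3\eta$ of $s_\eta\pm2\sigma^2Gd_\eta$. As $\eta$ is arbitrary, the two limits exist, and they coincide if $\sigma=0$. They are bounded positive functionals of $f$, and they define $G\n$ and $G\nc$. As $\eta\to0$, $s_\eta$ tends to $\frac G2(\n+\nc)(f)$ and, if $\sigma>0$, $d_\eta$ tends to $(\n-\nc)(f)/4\sigma^2$. So (\ref{expand}) follows from (\ref{approx}) and (\ref{slope}).

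If $0\le f\le1$ and $f=1$ on $\{|y_1-y_2|\ge\delta\}$, lemma \ref{coal}$(d)$ gives $(1-4\delta G)\brho\le Uf\le\brho$. Hence $|\n|=1/G$. Finally, for $f(y)=\sin2\pi(y_1-y_2)$, formula (\ref{killed}) gives $\n(f)=-\nc(f)=4\pi\sigma^2/(1+\chi(1))$. This proves the independence when $\sigma>0$.
\end{proof}

\subsection{Splitting characteristics and sticky flows}
For a nonempty proper subset $I$ of $[n]=\{1,\ldots,n\}$, let $\phi_I(y_1,y_2)$ be the point whose coordinates equal $y_1$ on $I$ and $y_2$ on $I^c$. Sums over $I$ run through these subsets. For coalescing points, $(U^{(n)}_Nf)\circ\phi_I=U_N^{(2)}(f\circ\phi_I)$, also when $N=\infty$.
\begin{defin}
{\em Splitting characteristics} for an admissible exponent $\psi$ consist of:
\begin{itemize}
\item[-] exchangeable Radon measures $\Pi^{(n)}$ on $(S^1)^n\setminus\{0\}$, $n\ge1$, such that $\Pi^{(1)}=\Pi$, the projection of $\Pi^{(n+1)}$ equals $\Pi^{(n)}$ outside $0$, and $\int\brho\,d\Pi^{(2)}<\infty$;
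\item[-] a finite measure $\nu$ on $[0,1]$, which is invariant under $q\mapsto1-q$ if $\sigma=0$.
\end{itemize}
Set $\nu(k,l)=\int q^{k-1}(1-q)^{l-1}\nu(dq)$. The characteristics define finite measures $\Lambda^{(n)}$ on $(S^1)^n\setminus D$ by
\begin{equation}\label{LK}
\Lambda^{(n)}(f)=\int Uf\,d\Pi^{(n)}+\sum_I\nu(|I|,n-|I|)\,\n(f\circ\phi_I),\qquad f\in\cC_n.
\end{equation}
\end{defin}
The first term describes a group of points scattered by a jump. The second one describes a group that breaks in two without jumping. The coefficients $\nu(k,l)$ were introduced in \cite{HW} for Brownian motions.

Let us recall the flows of Le Jan and Raimond. For a partition $\vp$ of $[n]$ into $d=|\vp|$ blocks of sizes $n_1,\ldots,n_d$, set
$$p_\vp^{(a)}=\frac{a^d\prod_j(n_j-1)!}{a(a+1)\cdots(a+n-1)}.$$
Let $\phi_\vp(y_1,\ldots,y_d)$ be the point whose coordinates equal $y_j$ on the $j$-th block. If $m$ is a probability on a finite set and $\mu$ is a Dirichlet vector of parameter $am$, then (see \cite[section 2]{LL})
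\begin{equation}\label{ewens}
E(\mu^{\otimes n})=\sum_\vp p_\vp^{(a)}\phi_\vp(m^{\otimes|\vp|}).
\end{equation}
Let $m^{(n)}$ be the right side of (\ref{ewens}) when $m$ is the Lebesgue measure of $S^1$. Set
\begin{gather}
\cE^{\odot d}(g)=\sum_{k\in\Z^d}\sum_{i=1}^d\mathrm{Re}\,\psi(k_i)\,|\hat g(k)|^2,\nonumber\\
\cE^{(n)}(f)=\sum_\vp p_\vp^{(a)}\cE^{\odot|\vp|}(f\circ\phi_\vp).\label{form}
\end{gather}
\begin{prop}[Le Jan and Raimond, \cite{LR2,LR3}]
Let $\psi$ be real and admissible, and let $a>0$. The forms $\cE^{(n)}$, defined on $C^1$ functions, are closable in $L^2(m^{(n)})$. Their closures are the Dirichlet forms of a consistent family of Feller semigroups.
\end{prop}
The associated flow is the {\em sticky flow} of exponent $\psi$ and parameter $\frac1{1+a}$.

\section{Convergence theorem}\label{sconv}
Let $K_N$ be a flow with row $\omega_N$ and rate $r_N$. Let $U_N$ be the resolvent at $\alpha=1$ of the coalescing flow with the same $p_N$ and $r_N$. Set
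$$\Pi_N^{(n)}=r_NE(\omega_N^{\otimes n}),\qquad\Lambda_N^{(n)}=(\Pi_N^{(n)}U_N)_{|D^c},\qquad\theta_N=|\Lambda_N^{(2)}|=\int\brho_N\,d\Pi_N^{(2)}.$$
In words, $n$ points are sampled from one row and then move as coalescing walks during an exponential time of mean $1$. Their final law, restricted to $D^c$ and multiplied by $r_N$, is $\Lambda_N^{(n)}$.

\begin{theo}\label{main}
Let $(K_N)$ be any sequence of flows with rows $\omega_N$ and rates $r_N\to\infty$.
\begin{itemize}
\item[(i)] The flows $K_N$ converge to a non-deterministic flow if and only if $(H_\psi)$ holds for some $\psi$ and, for every $n\ge2$, $\Lambda_N^{(n)}$ converges weakly to a finite measure $\Lambda^{(n)}$. The limit flow and the pair $(\psi,(\Lambda^{(n)})_n)$ determine each other.
\item[(ii)] For every admissible $\psi$, formula (\ref{LK}) is a one-to-one correspondence between the splitting characteristics and the families $(\Lambda^{(n)})_n$ that occur in $(i)$. Moreover $\Pi^{(n)}$ is the vague limit of $\Pi_N^{(n)}$ on $(S^1)^n\setminus\{0\}$.
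\item[(iii)] Under $(H_\psi)$, every subsequence of $(K_N)$ has a convergent subsequence, and $K_N$ converges to a deterministic flow if and only if $\theta_N\to\infty$.
\item[(iv)] Assume that $K_N$ converges to $K$. Let $\eta_N$ be probability measures on $(T_N)^\ell$ that converge weakly to $\eta$. Then $\eta_NK_{N,0,t}^{\otimes\ell}$ converges in law to $\eta K_{0,t}^{\otimes\ell}$ for every $t$. For $\ell=1$, the processes $(\eta_NK_{N,0,t})_{t\ge0}$ converge in law to $(\eta K_{0,t})_{t\ge0}$ in the Skorokhod space.
\end{itemize}
\end{theo}

\begin{corol}\label{cordir}
Let $\psi$ be admissible and $0\le a<\infty$. Let $K^{\psi,a}$ be the flow of exponent $\psi$ for which the measures $\Pi^{(n)}$ are carried by the diagonals and $\nu(dq)=\frac a2\,dq$.
\begin{itemize}
\item[(i)] The Dirichlet flows of parameters $(a_N,p_N,r_N)$ converge to $K^{\psi,a}$ if and only if $(H_\psi)$ holds and $a_N\to a$. Such sequences exist.
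\item[(ii)] If $\psi$ is real and $a>0$, then $K^{\psi,a}$ is the sticky flow of exponent $\psi$ and parameter $\frac1{1+a}$.
\end{itemize}
\end{corol}

A law on $\Z$ has {\em span one} if the differences of the points of its support generate $\Z$.
\begin{corol}\label{corvar}
Let $p$ be a law on $\Z$ with span one, mean $m$ and finite variance $\sigma^2$. Let $\omega$ be any random probability on $\Z$ such that $E(\omega)=p$, and let $c>0$. Choose $\omega$ with probability $c/N$, and otherwise a Dirac mass at a point of law $p$. Let $\omega_N$ be the image of the chosen measure under $x\mapsto(x-m)/N$, and let $r_N=N^2$. Then $K_N$ converges to the flow with $\psi(k)=2\pi^2\sigma^2k^2$, $\Pi^{(n)}=0$ and
$$\nu(k,l)=\frac c{2\sigma^2}\lim_{j\to\infty}E\Big(\big(\min_{i\le k}X_j^i-\max_{i>k}X_j^i\big)^+\Big).$$
Here $(X_j)_{j\ge0}$ is a system of $k+l$ coalescing walks on $\Z$ with step law $p$ and initial law $E(\omega^{\otimes(k+l)})$.
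\end{corol}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For the Beta flow, $\psi_N(k)\to2\pi^2k^2$ and $\chi_N(k)=4N^2\sin^2(\pi k/N)\ge16k^2$ for $|k|\le N/2$. So $(H_\psi)$ holds, and the convergence theorem of \cite{LL} follows from corollary \ref{cordir} and assertion $(iv)$.
\item Let $\xi$ have span one and lie in the domain of attraction of a stable law of index $\gamma\in(1,2]$, symmetric or not. Let $p_N$ be the law of $(\xi-E\xi)/N$, and choose $r_N$ so that $\chi_N(1)=1$. The function $1-|Ee^{2\ii\pi u\xi}|^2$ is positive on $(0,\frac12]$ and regularly varying of index $\gamma$ at $0$. Potter's bounds give $\chi_N(k)\ge|k|^{(1+\gamma)/2}/C$ for $|k|\le N/2$. Thus $(H_\psi)$ holds with no further assumption.
\item If $\psi$ is Brownian, then $\Pi^{(n)}=0$ and $\nu$ is the only parameter. Consider the rows $q\delta_{1/2N}+(1-q)\delta_{-1/2N}$, where $q$ has law $\mu_N$, and $r_N=4N^2$. Assume the conditions of \cite{HW}: $2N\int(2q-1)\mu_N(dq)\to b$ and $2Nq(1-q)\mu_N(dq)\to\nu(dq)$. Then $(H_\psi)$ holds with $\sigma=1$, and (\ref{rho}) gives $G\rho_N(\frac1N)\sim\frac1{2N}$. By (\ref{expand}), formula (\ref{LK}) holds with this same $\nu$. So, whatever the rows, every non-deterministic limit with a Brownian one-point motion is the version on $S^1$ of a Howitt--Warren flow, up to the unit of time.
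\end{enumerate}

The proof has three parts. The generator $A_N$ is first shown to be a small perturbation of the coalescing generator, uniformly in $N$. This gives the following statement, on which the criterion $(i)$ rests.
\begin{prop}\label{determ}
Assume that $(H_\psi)$ holds, that $\theta_N$ is bounded and that $K_N$ converges to $K$.
\begin{itemize}
\item[(a)] $\Lambda_N^{(n)}$ converges weakly to a measure $\Lambda^{(n)}$ that does not charge $D$, and $\Pi_N^{(n)}$ converges vaguely outside $0$. Both limits depend only on $K$.
\item[(b)] $K$ is determined by $\psi$ and $(\Lambda^{(n)})_n$.
\end{itemize}
\end{prop}
Next, formula (\ref{LK}) is derived from section \ref{ssplit}: by lemma \ref{coal}$(c)$, a group of points that does not jump can only break in two. Lastly, a lattice approximation of $\psi$ serves to realize all the characteristics and to identify the sticky flows.

\subsection{Comparison with the coalescing flow}
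Set $B_N=A_N-A_N^\circ$.
\begin{lem}\label{pert}
Assume that $(H_\psi)$ holds and that $\theta=\sup_N\theta_N$ is finite.
\begin{itemize}
\item[(a)] $\|B_NU_{N,\alpha}f\|\le2n\theta\,\eps_N(\alpha)\|f\|$ for every bounded $f$ and every $\alpha\ge1$.
\item[(b)] If the functions $g_N$ on $T_N^{(n)}$ are uniformly bounded and have the same frequency $j$, then
$$\lim_{t\to0}\limsup_{N\to\infty}\Big|\frac1t\int_0^tP_{N,s}g_N(0)\,ds-g_N(0)\Big|=0.$$
\item[(c)] If $\Lambda_N^{(n)}(f)$ converges for $f$ in a dense subset of $\cC_n$, then $\Lambda_N^{(n)}$ converges weakly, and its limit does not charge $D$.
\end{itemize}
\end{lem}
\begin{proof}
$(a)$ Let $X$ have law $P_N(x,\cdot)$. Let $l(i)$ be the least index $l$ such that $x_l=x_i$, and set $X'_i=X_{l(i)}$. Then $X'$ is the result of one step of the coalescing walks from $x$, so that $B_Nu(x)=r_NE(u(X)-u(X'))$. If $l(i)\ne i$, then $r_NE\rho_N(X_i-X'_i)=\theta_N$. It remains to apply lemma \ref{reg}$(b)$ to the coalescing flow, and then (\ref{epsN}).

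$(b)$ We have $|g_N(x)-g_N(0)|\le C(\un_{D^c}(x)+|e_j(x_1)-1|)$. The second term is handled by (\ref{clock}). For the first one, use $V_{N,\alpha}=U_{N,\alpha}+V_{N,\alpha}B_NU_{N,\alpha}$ and $U_{N,\alpha}(0,D^c)=0$. With $\alpha=1/t$, they give
$$\frac1t\int_0^tP_{N,s}(0,D^c)\,ds\le3\alpha V_{N,\alpha}(0,D^c)\le6n\theta\,\eps_N(1/t).$$

$(c)$ The masses are bounded by $\int\brho_N\,d\Pi_N^{(n)}=\binom n2\theta_N$. By lemma \ref{coal}$(d)$, the mass within distance $\delta$ of $D$ is at most $C\delta$.
\end{proof}

\begin{proof}[Proof of proposition \ref{determ}]
Let $f$ be a trigonometric polynomial and $\alpha\ge1$. Set $u_N=U_{N,\alpha}f$ and $u=U_\alpha f$. Since $A_Nu_N=\alpha u_N-f+B_Nu_N$, the continuous function
$$\Delta_t=\frac1t\Big(P_tu-u-\int_0^tP_s(\alpha u-f)\,ds\Big)$$
is the uniform limit of $\frac1t\int_0^tP_{N,s}B_Nu_N\,ds$. Lemma \ref{pert}$(a)$ gives
\begin{equation}\label{delta}
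\|\Delta_t\|\le2n\theta\,\eps(\alpha)\|f\|.
\end{equation}
Apply lemma \ref{pert}$(b)$ to each frequency of $B_Nu_N$. It shows that $\lim_NB_Nu_N(0)$ and $\lim_{t\to0}\Delta_t(0)$ exist and are equal. Let $f_0(x)=f(x)-f(x_1,\ldots,x_1)$. By consistency, $U_{N,\alpha}f_0(x)=u_N(x)-u_N(x_1,\ldots,x_1)$. So $B_Nu_N(0)=\int U_{N,\alpha}f_0\,d\Pi_N^{(n)}$, and (\ref{res}) yields
\begin{equation}\label{boundary}
\lim_{t\to0}\Delta_t(0)=\lim_{N\to\infty}\Lambda_N^{(n)}\big(f_0-(\alpha-1)U_{N,\alpha}f_0\big).
\end{equation}

$(a)$ Take $\alpha=1$. The functions $f_0$ are dense in $\cC_n$, and the left side of (\ref{boundary}) depends only on $K$. With lemma \ref{pert}$(c)$, this proves the claim on $\Lambda_N^{(n)}$. In the same way, lemma \ref{pert}$(b)$ applied to $A_Nf$ shows that $A_Nf(0)$ tends to $\lim_{t\to0}(P_tf(0)-f(0))/t$. By lemma \ref{reg}$(a)$, $A_Nf(0)$ then converges for every $C^2$ function $f$, to a limit that depends only on $K$. If $f$ vanishes near $0$, then $A_Nf(0)=\Pi_N^{(n)}(f)$. This proves the claim on $\Pi_N^{(n)}$. For $n=1$ the limit is $\Pi$, since $\psi_N\to\psi$.

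$(b)$ Let $K'$ be another such limit, with the same $\psi$ and the same $(\Lambda^{(n)})_n$. Assume, by induction, that $K$ and $K'$ have the same $(n-1)$-point motion. The function $u$ is the same for both, by proposition \ref{compact}$(c)$. As $t\to0$, the difference $\Delta_t-\Delta_t'$ remains bounded. It tends to $0$ outside $D$ by proposition \ref{compact}$(b)$. It tends to $0$ on $D$ by (\ref{boundary}) and rotation invariance. Furthermore $V_\alpha\Delta_t\to V_\alpha f-u$, and likewise for $K'$. By dominated convergence,
$$(V_\alpha-V'_\alpha)f=\lim_{t\to0}\,(V_\alpha-V'_\alpha)\Delta_t\quad\mbox{pointwise}.$$
By (\ref{delta}), the operator norm on continuous functions satisfies
$$\|V_\alpha-V'_\alpha\|\le2n\theta\,\eps(\alpha)\|V_\alpha-V_\alpha'\|.$$
For $\alpha$ large this forces $V_\alpha=V'_\alpha$, so the $n$-point motions coincide.
\end{proof}

\subsection{Lattice approximation of an exponent}
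Let $\psi$ be admissible. For $|y|>\frac1N$, let $\cR_N(y,\cdot)$ be the law of $\lfloor Ny+u\rfloor/N$, where $u$ is uniform on $[0,1]$. For $|y|\le\frac1N$, let $\cR_N(y,\cdot)=\delta_0$. Define a finite measure on $T_N\setminus\{0\}$ by
\begin{gather*}
J_N=\int_{|y|>1/N}\cR_N(y,\cdot)\,\Pi(dy)+\frac{N^2s_N^2}2(\delta_{1/N}+\delta_{-1/N}),\\
s_N^2=\sigma^2+\int_{|y|\le1/N}y^2\,\Pi(dy)+N^{-1/2}.
\end{gather*}
Set $\kappa_N(k)=\int(1-\cos2\pi ky)J_N(dy)$. Given $r_N\ge2|J_N|$, set
\begin{equation}\label{pN}
p_N=\delta_{b_N}*\Big(\delta_0+\frac{J_N-|J_N|\delta_0}{r_N}\Big),\qquad b_N=\frac1{r_N}\Big(b-\int\frac{\sin2\pi y}{2\pi}J_N(dy)\Big).
\end{equation}
A function $f$ on $(T_N)^d$ is extended to $(S^1)^d$ by
$$\tilde f(x)=\int_0^1f\Big(\frac{\lfloor Nx_1+u\rfloor}N,\ldots,\frac{\lfloor Nx_d+u\rfloor}N\Big)du.$$
This is the classical linear interpolation on Freudenthal's triangulation. The function $\tilde f$ is Lipschitz. As the same $u$ is used for all coordinates, the extension commutes with composition by the maps $\phi_\vp$. On $(T_N)^d$, norms $\|\cdot\|_2$ and Fourier coefficients refer to the uniform probability.

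\begin{lem}\label{lattice}
\begin{itemize}
\item[(a)] $\cE^{\odot d}(\tilde f)\le\sum_{k\in(\Z/N\Z)^d}\sum_i\kappa_N(k_i)|\hat f(k)|^2$.
\item[(b)] If $r_N$ grows fast enough, then $b_N\to0$ and $(H_\psi)$ holds. Moreover $c_N=1/(G\rho_N(\frac1N))$ is $O(N)$, and $c_NU_Nf(b_N+\frac1N,b_N)\to\n(f)$ for every $f\in\cC_2$.
\end{itemize}
\end{lem}
\begin{proof}
$(a)$ Let $\nabla_y^i$ denote the increment by $y$ in the $i$-th coordinate. By Parseval's formula, it suffices to show that
$$\sigma^2\|\partial_i\tilde f\|_2^2+\int\|\nabla^i_y\tilde f\|_2^2\,\Pi(dy)\le\int\|\nabla^i_yf\|_2^2\,J_N(dy).$$
Jensen's inequality gives $\|\nabla_y^i\tilde f\|_2^2\le\int\|\nabla_{y'}^if\|_2^2\,\cR_N(y,dy')$ for $|y|>\frac1N$. For almost every $x$, the integers $\lfloor Nx_j+u\rfloor$ increase one at a time as $u$ goes from $0$ to $1$. Hence $\partial_i\tilde f(x)=N\nabla^i_{1/N}f(z)$, where $z$ is the lattice point occupied just before the $i$-th integer increases. The map $x\mapsto z$ commutes with lattice translations, so $\|\partial_i\tilde f\|_2=N\|\nabla^i_{1/N}f\|_2$. Finally, for $|y|\le\frac1N$, use $\|\nabla^i_y\tilde f\|_2\le|y|\,\|\partial_i\tilde f\|_2$.

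$(b)$ If $r_N\to\infty$ with $N$ fixed, then $b_N\to0$, $\chi_N(k)\to2\kappa_N(k)$, and $\psi_N(k)$ tends to
$$-2\ii\pi bk+\int(1-e_k(y)+\ii k\sin2\pi y)J_N(dy).$$
This last quantity tends to $\psi(k)$ as $N\to\infty$, by dominated convergence. Take $r_N$ so large that the three errors are at most $1/N$ for $|k|\le N$. Apply $(a)$ to $f=e_k$, with $d=1$ and $|k|\le N/2$. The $k$-th Fourier coefficient of $\tilde f$ is $(\frac{\sin(\pi k/N)}{\pi k/N})^2\ge(2/\pi)^2$, whence $2\kappa_N(k)\ge(2/\pi)^4\chi(k)$. So $G_N\to G$ by dominated convergence.

By (\ref{slope}), $\limsup c_N/N\le2\sigma^2$. If $\sigma>0$, the inequality $1+\chi_N(k)\ge2N^2\sigma^2(1-\cos\frac{2\pi k}N)$ and (\ref{rho}) give $G_N\rho_N(\frac1N)\le1/(2N\sigma^2)$. Thus $c_N/N\to2\sigma^2$ in all cases, and the last claim follows from (\ref{expand}).
\end{proof}

\subsection{Proof of theorem \ref{main}}
\subsubsection{Proof of assertion $(iii)$}
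The first claim is proposition \ref{compact}$(a)$. The function $v=V_{N,1}^{(2)}\un_D$ satisfies $v=(1-\brho_N)v(0)$. The equation $(1-A_N)v(0)=1$ then gives
\begin{equation}\label{diag}
\|V^{(2)}_{N,1}\un_D\|=V_{N,1}^{(2)}(0,D)=\frac1{1+\theta_N}.
\end{equation}
Let $k\in\Z^n$ and $\lambda_N=r_N(1-\prod_i\hat p_N(k_i))$, which tends to $\sum_i\psi(k_i)$. The functions $A_Ne_k+\lambda_Ne_k$ are uniformly bounded, and they vanish where all the coordinates are distinct. By (\ref{diag}),
$$\|e_k-(1+\lambda_N)V_{N,1}e_k\|\le\frac C{1+\theta_N}.$$
If $\theta_N\to\infty$, every limit point therefore has the resolvent of $n$ independent L\'evy processes. If $\theta_N$ is bounded along a subsequence, then (\ref{diag}) gives $V_1^{(2)}(0,D)>0$ for the limit points of this subsequence, since $D$ is closed. They are not deterministic: the difference of two independent processes has the resolvent density $\sum_ke_k/(1+\chi(k))$.

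\subsubsection{Proof of assertion $(i)$}
Assume that $(H_\psi)$ holds and that the measures $\Lambda_N^{(n)}$ converge. Then $\theta_N$ is bounded. By proposition \ref{determ}$(b)$, all the limit points of $(K_N)$ coincide. By $(iii)$, $K_N$ converges and its limit is not deterministic.

Conversely, assume that $K_N$ converges to a non-deterministic flow $K$. It is enough to prove $(H_\psi)$. Indeed, $\theta_N$ is then bounded by $(iii)$, and proposition \ref{determ} gives the remaining claims.

The one-point motion of $K$ commutes with rotations, so it is a L\'evy process. Let $\psi$ be its exponent. As $V_{N,1}^{(1)}e_k=e_k/(1+\psi_N(k))$, we have $\psi_N\to\psi$. For $k\in\Z^2$ and $\lambda_N$ as above, the functions
$$w_N=V_{N,1}^{(2)}e_k-\frac{e_k}{1+\lambda_N}$$
converge uniformly to a continuous function $w$. Since $K$ is not deterministic, we can choose $k$ such that $w\ne0$. Now $(1-A_N)w_N=0$ outside $D$, and $|w_N|$ is constant on $D$. Stopping at the meeting time, we get
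$$|w_N(x)|\le(1-\rho_N(x_1-x_2))\,|w_N(0)|.$$
Hence $w(0)\ne0$, and $s(\delta)=\limsup_N\sup_{|z|\le\delta}\rho_N(z)$ tends to $0$ with $\delta$.

For $0<|k|\le N/2$, the mean of $\cos2\pi kz$ over $T_N\cap[-\delta,\delta]$ is at most $1/(2\delta|k|)$, by the formula for the Dirichlet kernel. Averaging (\ref{rho}) over this set yields
$$\Big(1-2\sup_{|z|\le\delta}\rho_N(z)\Big)G_N\le\sum_{|k|<1/\delta}\frac1{1+\chi_N(k)}.$$
Thus $G_N$ is bounded, and $(1-2s(\delta))\limsup G_N\le G$. By Fatou's lemma, $G\le\liminf G_N$. So $G_N\to G<\infty$.

\subsubsection{Proof of assertion $(ii)$}
\paragraph{Form of the limits.}
Consider a convergent sequence as in $(i)$. The vague limits $\Pi^{(n)}$ given by proposition \ref{determ} are exchangeable and consistent. We have $\Pi^{(1)}=\Pi$, and $\int\brho\,d\Pi^{(2)}\le\lim\theta_N$ because $\brho_N\to\brho$ uniformly. For $f\in\cC_n$, set $\Lambda_0^{(n)}(f)=\Lambda^{(n)}(f)-\int Uf\,d\Pi^{(n)}$. If $\eta$ tends to $0$ through values such that $\Pi^{(n)}(|x|=\eta)=0$, then
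$$\Lambda_0^{(n)}(f)=\lim_{\eta\to0}\lim_{N\to\infty}\int_{|x|\le\eta}U_Nf\,d\Pi_N^{(n)}.$$
Fix $\delta<\frac14$. Let $W_\delta$ be the set of points $y$ with $|y|\le\delta$ that have exactly two distinct coordinates. In lemma \ref{coal}$(a)$--$(c)$, choose $\alpha$ large, then $\beta$ large, then $\eta<\delta/2$ small. Since $U_{N,\alpha}\le U_N$, we can ensure that, for $N$ large and $|x|\le\eta$,
$$U_{N,\alpha}(x,D^c)+\alpha U_{N,\alpha}(x,D^c\setminus W_\delta)\le\delta\,\brho_N(x).$$
Let $\Gamma_N$ be the restriction to $W_\delta$ of $(\alpha-1)\int_{|x|\le\eta}U_{N,\alpha}(x,\cdot)\,\Pi_N^{(n)}(dx)$, and let $L=\binom n2\sup_N\theta_N$. By (\ref{res}) and lemma \ref{coal}$(a)$,
$$\Big|\int_{|x|\le\eta}U_Nf\,d\Pi_N^{(n)}-\Gamma_N(U_Nf)\Big|\le\delta L\|f\|,\qquad|\Gamma_N|\le\alpha L,\qquad\Gamma_N(\brho_N)\le L.$$
The bound on $|\Gamma_N|$ allows us to replace $U_Nf$ and $\brho_N$ by $Uf$ and $\brho$ under $\Gamma_N$, with errors that vanish as $N\to\infty$. A point of $W_\delta$ can be written in a unique way as $\phi_I(y_1,y_2)$ with $y_1>y_2$. By proposition \ref{entrance}, the value of $Uf$ at this point is
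$$G\rho(y_1-y_2)\big(\n(f\circ\phi_I)+o(1)\big),$$
uniformly as $\delta\to0$. Up to an error that tends to $0$ with $\delta$, $\Gamma_N(Uf)$ is therefore a combination of the numbers $\n(f\circ\phi_I)$. Its coefficients are nonnegative, do not depend on $f$, and are at most $GL+1$ for $N$ large. Take limit points of these coefficients as $N\to\infty$, and then as $\delta\to0$. We obtain
$$\Lambda_0^{(n)}=\sum_Ic_I\,\phi_I(\n),\qquad c_I\ge0.$$

Measures $\phi_I(\n)$ attached to different partitions $\{I,I^c\}$ are carried by disjoint sets, and $\phi_{I^c}(\n)=\phi_I(\nc)$. By proposition \ref{entrance}, the coefficients $c_I$ are unique, provided that we impose $c_I=c_{I^c}$ when $\sigma=0$. Exchangeability gives $c_I=c(|I|,n-|I|)$. The identity $\Lambda_0^{(n+1)}(f\otimes1)=\Lambda_0^{(n)}(f)$ gives $c(k,l)=c(k+1,l)+c(k,l+1)$. By Hausdorff's moment theorem, $c(k,l)=\nu(k,l)$ for a unique finite measure $\nu$, which is symmetric if $\sigma=0$. This proves (\ref{LK}).

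\paragraph{Existence.}
Let splitting characteristics be given, and take $p_N$, $r_N$ and $c_N$ as in lemma \ref{lattice}. Fix an integer $m$. Let $\Xi^m$ be the image under $x\mapsto\frac1m\sum_i\delta_{x_i}$ of the restriction of $\Pi^{(m)}$ to $\{|x|>\frac1m\}$. It is a finite measure on the probabilities on $S^1$, and $\int\omega\,\Xi^m(d\omega)\le\Pi$ outside $0$. If $g$ is continuous on $(S^1)^n$ and $|g|\le C\brho$, then
\begin{equation}\label{empir}
\lim_{m\to\infty}\int\omega^{\otimes n}(g)\,\Xi^m(d\omega)=\int g\,d\Pi^{(n)}.
\end{equation}
Indeed, removing the restriction changes the integral by at most a constant times $\int_{|x|\le1/m}\brho\,d\Pi^{(2)}$. The integral then becomes an average over the maps from $[n]$ to $[m]$. Each injective map contributes $\int g\,d\Pi^{(n)}$. The other maps form a proportion $O(1/m)$, and their contributions are bounded.

Let $\nu_N$ be measures on $[N^{-1/4},1-N^{-1/4}]$ that converge weakly to $\nu$. Let $\Xi_N$ be the sum of two measures:
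\begin{itemize}
\item[-] the image of $\Xi^m$ under $\omega\mapsto\omega\cR_N$;
\item[-] the image of $c_N\frac{\nu_N(dq)}{q(1-q)}$ under $q\mapsto q\delta_{1/N}+(1-q)\delta_0$.
\end{itemize}
The second one has mass $O(N^{5/4})$, whereas $N^2s_N^2\ge N^{3/2}$. So, for $N$ large, $\int\omega\,\Xi_N(d\omega)\le J_N$ outside $0$, and $|\Xi_N|\le r_N-|J_N|$. We can therefore complete $\Xi_N/r_N$ into a probability by giving the remaining weight to Dirac masses, in such a way that its mean, translated by $b_N$, is $p_N$. Let $\omega_N$ be a sample of this probability, translated by $b_N$.

Dirac rows do not contribute to $\Lambda_N^{(n)}$. By lemma \ref{lattice}$(b)$, for $f\in\cC_n$,
$$\Lambda_N^{(n)}(f)\longrightarrow\int\omega^{\otimes n}(Uf)\,\Xi^m(d\omega)+\sum_I\nu(|I|,n-|I|)\,\n(f\circ\phi_I).$$
In the same way, $\limsup\theta_N\le\int\brho\,d\Pi^{(2)}+2|\nu|/G$, and $\Pi_N^{(n)}(g)$ tends to $\int\omega^{\otimes n}(g)\,\Xi^m(d\omega)$ for every continuous $g$ that vanishes near $D$. Now let $m$ tend to infinity slowly enough with $N$. By (\ref{empir}), a diagonal argument and lemma \ref{pert}$(c)$, we get rows for which $\Lambda_N^{(n)}$ converges to (\ref{LK}) and $\Pi_N^{(n)}$ converges vaguely to $\Pi^{(n)}$ outside $D$, for every $n$.

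\paragraph{Uniqueness.}
Suppose that two sets of characteristics give the same $(\Lambda^{(n)})_n$. By $(i)$, the two sequences just constructed have the same limit flow. By proposition \ref{determ}$(a)$, the measures $\Pi^{(n)}$ agree outside $D$. They also agree on $D$, because their first marginal outside $0$ is $\Pi$. Lastly, $\nu$ is determined by the coefficients $c_I$, which are unique.

\subsubsection{Proof of assertion $(iv)$}
The $j$-th moment measure of $\eta_NK_{N,0,t}^{\otimes\ell}$ is $\eta_N^{\otimes j}P_{N,t}^{(j\ell)}$. It converges to $\eta^{\otimes j}P_t^{(j\ell)}$, which proves the first claim.

For $\ell=1$, the process is Markov on the set of probabilities carried by a coset of $T_N$. Its semigroup sends the polynomial $\mu\mapsto\mu^{\otimes n}(f)$ to $\mu\mapsto\mu^{\otimes n}(P^{(n)}_{N,t}f)$, and similarly for $K$. Polynomials are dense in the continuous functions on the compact space of probabilities on $S^1$. So these semigroups converge uniformly to a Feller semigroup. Together with the convergence of the initial states, this implies convergence in the Skorokhod space \cite[chapter 4, theorem 2.11]{EK}.\hfill$\square$

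\subsection{Proof of corollary \ref{cordir}}
\subsubsection{Proof of assertion $(i)$}
By (\ref{ewens}), $\Pi_N^{(n)}=r_N\sum_\vp p_\vp^{(a_N/N)}\phi_\vp(p_N^{\otimes|\vp|})$. By (\ref{rho}),
\begin{equation}\label{mass}
r_N\int\brho_N\,dp_N^{\otimes2}=\frac{N-G_N}{G_N},\quad\mbox{whence}\quad\theta_N=\frac{a_N}{N+a_N}\cdot\frac{N-G_N}{G_N}.
\end{equation}
Under $(H_\psi)$, $\theta_N\to a/G$ is thus equivalent to $a_N\to a$. As $|\Lambda^{(2)}|=a/G$ for $K^{\psi,a}$, the conditions are necessary.

Assume that they hold, and consider a limit point. Outside $D$, $\Pi_N^{(2)}$ equals $\frac{a_N}{N+a_N}r_Np_N^{\otimes2}$, which tends vaguely to $0$ by lemma \ref{reg}$(a)$. So the measures $\Pi^{(n)}$ are carried by the diagonals. Hence $\Lambda^{(2)}=|\nu|(\n+\nc)$, and $|\nu|=a/2$ by (\ref{mass}).

Let $f\in\cC_n$. A partition with at least three blocks has weight $O(N^{-2})$. By (\ref{mass}), it contributes $O(1/N)$ to $\Lambda_N^{(n)}(f)$. The weight of $\{I,I^c\}$, divided by $a_N/(N+a_N)$, tends to the Beta integral $B(|I|,n-|I|)$. Therefore
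$$\Lambda^{(n)}(f)=\frac12\sum_IB(|I|,n-|I|)\Lambda^{(2)}(f\circ\phi_I)=\frac a2\sum_IB(|I|,n-|I|)\,\n(f\circ\phi_I).$$
Thus $\nu(dq)=\frac a2dq$, and every limit point is $K^{\psi,a}$. Lemma \ref{lattice} provides sequences that satisfy $(H_\psi)$.

\subsubsection{Proof of assertion $(ii)$}
As $\psi$ is real, we may take $b=0$ and $\Pi$ symmetric. Consider the Dirichlet flows given by $a_N=a$ and lemma \ref{lattice}. Then $b_N=0$ and $\hat p_N=1-\kappa_N/r_N\in[0,1]$.

Let $\mu$ be a Dirichlet vector on $T_N$ with all parameters equal to $a/N$, independent of the matrix $M$, and let $m_N=E(\mu^{\otimes n})$. As in \cite[section 2]{LL}, represent $\mu$ and $M$ by independent Gamma variables of parameters $\frac aNp_N(y-x)$. This shows that $(\mu(x)M(x,y))_{x,y}$ is a Dirichlet vector with these parameters. Apply (\ref{ewens}) to it. For functions $v$ and $g$ on $(T_N)^n$, we get
\begin{multline}\label{weak}
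\int\bar g\,(1-A_N)v\,dm_N\\
=\sum_\vp p_\vp^{(a)}\sum_{k\in(\Z/N\Z)^{|\vp|}}\Big(1+r_N\Big(1-\prod_i\hat p_N(k_i)\Big)\Big)\widehat{v\circ\phi_\vp}(k)\,\overline{\widehat{g\circ\phi_\vp}(k)}.
\end{multline}

Let $f$ be continuous, $v_N=V_{N,1}f$, and let $v=V_1f$ be the uniform limit of $v_N$. Take both functions in (\ref{weak}) equal to $v_N$. The left side is at most $\|f\|^2$, and $r_N(1-\prod_i\hat p_N(k_i))\ge\max_i\kappa_N(k_i)$. By lemma \ref{lattice}$(a)$,
$$\sum_\vp p_\vp^{(a)}\cE^{\odot|\vp|}(\tilde v_N\circ\phi_\vp)\le n\|f\|^2.$$

Let $\cH$ be the domain of the closure of $\cE^{(n)}$. Formula (\ref{form}) remains valid on $\cH$, since the forms $\cE^{\odot d}$ are closed. A limit in $L^2(m^{(n)})$ of elements of $\cH$ with bounded energies belongs to $\cH$. Applied to mollifications, this shows that $\cH$ contains the Lipschitz functions. Applied to $\tilde v_N$, it shows that $v\in\cH$.

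If $g$ is a trigonometric polynomial, the sums in (\ref{weak}) have a bounded number of nonzero terms. We may then pass to the limit:
$$\int\bar gf\,dm^{(n)}=\int\bar gv\,dm^{(n)}+\cE^{(n)}(v,g).$$
Trigonometric polynomials are dense in $C^1$, hence in $\cH$. So $v$ is equal, $m^{(n)}$-almost everywhere, to the resolvent of the sticky flow applied to $f$. Both functions are continuous and $m^{(n)}$ has full support, so they are equal everywhere.\hfill$\square$

\subsection{Proof of corollary \ref{corvar}}
Let $\varphi(u)=|\sum_xp(x)e^{2\ii\pi ux}|^2$. Then $1-\varphi(u)\sim4\pi^2\sigma^2u^2$ at $0$, and $1-\varphi(u)\ge u^2/C$ on $[-\frac12,\frac12]$. Hence $(H_\psi)$ holds. By (\ref{rho}), for $z\in\Z$,
$$NG_N\rho_N(z/N)\longrightarrow h(z):=\int_{-1/2}^{1/2}\frac{1-\cos2\pi uz}{1-\varphi(u)}\,du,$$
and $h(z)\sim|z|/2\sigma^2$ as $|z|\to\infty$. By subadditivity, $N\rho_N(z/N)\le C|z|$. In particular $\theta_N$ is bounded.

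Let $X$ be the system of $n$ coalescing walks of the statement, and let $Y$ be the difference of two of its coordinates. Let $\tau$ be the hitting time of $0$ by $Y$. Given $Y_0=z$, the analogue of (\ref{rho}) on $\Z$ yields
$$1-E(s^\tau)\le h(z)\Big(\int_{-1/2}^{1/2}\frac{du}{1-s\varphi(u)}\Big)^{-1}\le C|z|\sqrt{1-s}.$$
With $s=1-1/j$, we get $P(Y_j\ne0\mid X_0)\le C|Y_0|j^{-1/2}$. It follows that
$$E(Y_j^2)=E(Y_0^2)+2\sigma^2\sum_{l<j}P(Y_l\ne0)\le Cj^{1/2}.$$
By (\ref{finner}), applied conditionally on $X_0$, $P(X_j\in E_3)\le Cj^{-3/4}$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{moments}
E|Y_j|\le C,\qquad E(|Y_j|\un_{\{X_j\in E_3\}})\le Cj^{-1/8}.
\end{equation}

Fix $j$ and $f\in\cC_n$. During $j$ steps, the coalescing walks on the torus can be taken to be the projections of $X$, unless two coordinates of $X$ are at distance at least $N$ at some step. This event has probability $O(N^{-2})$. Since $\|A_N^\circ U_Nf\|\le2\|f\|$, each step changes the expectation of $U_Nf$ by $O(N^{-2})$. Thus
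$$\Lambda_N^{(n)}(f)=c\,E\Big(NU_Nf\Big(\frac{X_j-(j+1)m}N\Big)\Big)+O(1/N).$$
The variable under the expectation is bounded by $C\max_{i,i'}|X_j^i-X_j^{i'}|$. If $X_j=\phi_I(y_1,y_2)$ with $z=y_1-y_2>0$, then by (\ref{expand}) it converges to
$$\frac z{2\sigma^2}\,\n(f\circ\phi_I)+\frac12\Big(h(z)-\frac z{2\sigma^2}\Big)(\n+\nc)(f\circ\phi_I).$$
The contribution of the second term vanishes as $j\to\infty$, because $h(z)-z/2\sigma^2=o(z)$, $E|Y_j|\le C$ and $P(Y_j\ne0)\to0$. By (\ref{moments}), so does the contribution of the event $\{X_j\in E_3\}$. Set
$$c_I(j)=\frac c{2\sigma^2}E\Big(\big(\min_{i\in I}X_j^i-\max_{i\notin I}X_j^i\big)^+\Big).$$
We have shown that
$$\lim_{j\to\infty}\limsup_{N\to\infty}\Big|\Lambda_N^{(n)}(f)-\sum_Ic_I(j)\,\n(f\circ\phi_I)\Big|=0.$$
So both terms converge, to the same limit. The measures $\phi_I(\n)$ are linearly independent, hence each $c_I(j)$ converges. Lemma \ref{pert}$(c)$ and theorem \ref{main} end the proof.\hfill$\square$

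\end{document}
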